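# Maximizing Restricted First-Order Counting Terms on Nowhere Dense Classes by Branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier, Mock, and Rossmanith showed that on nowhere dense graph classes a tuple maximizing $\#y\,\varphi(y,x_1,\ldots,x_k)$, for quantifier-free $\varphi$, can be found in almost linear time. Their proof combines splitter games, neighborhood covers, low treedepth colorings, and an optimization version of Courcelle's theorem. We prove the same theorem with one branching algorithm, whose analysis rests on an exchange argument. It needs only a vertex ordering with a small weak coloring number and the absence of a large biclique. On graphs without $K_{t,t}$, given an ordering with weak $2k$-coloring number $d$, it runs in time $f(\varphi,t)\,d^{O(kt)}n$.

In particular, this gives an elementary almost linear time algorithm for partial dominating set on nowhere dense classes.

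## 1 Introduction

An algorithm that evaluates the formulas of a logic solves every problem that the logic can express. For first-order logic, Grohe, Kreutzer, and Siebertz [9] gave such an algorithm with almost linear running time on every nowhere dense graph class. One of the problems it solves is dominating set, parameterized by the solution size $k$.

Partial dominating set asks for $k$ vertices that dominate more than $N$ vertices. Since $N$ is not bounded in terms of $k$, first-order model checking does not apply. The problem is W[1]-hard even on degenerate graphs [8], whereas Amini, Fomin, and Saurabh [1] proved it fixed-parameter tractable on classes that exclude a minor. It is the special case $\varphi=\bigvee_i\,(E(y,x_i)\lor y=x_i)$ of evaluating

$$\exists x_1\ldots\exists x_k\ \#y\,\varphi(y,x_1,\ldots,x_k)>N. \tag{1}$$

Dreier and Rossmanith [5] evaluate (1) in linear time on classes of bounded expansion, for every first-order formula $\varphi$. Dreier, Mock, and Rossmanith [4] reached nowhere dense classes for quantifier-free $\varphi$. Their result is the subject of this paper.

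Later work has gone in other directions. It treats several counting terms on classes of bounded expansion [12] and on graphs of bounded twin-width [2]. On nowhere dense classes, Grohe and Schweikardt [10] simplified the proof of first-order model checking. Van Bergerem and Schweikardt [3] evaluate a counting term at a *given* tuple in constant time after almost linear preprocessing, but do not maximize it. Both of these papers use splitter games. We know of no proof of the theorem of [4] other than the original one.

### 1.1 Our Results

We give a short proof of the main theorem of [4].

**Theorem 1** ([4, Theorem 1]). *Let $\mathcal C$ be a nowhere dense graph class, $\varphi(y\bar x)$ a quantifier-free first-order formula, and $\varepsilon>0$. Given an $n$-vertex graph $G\in\mathcal C$, one can find a tuple $\bar u^*$ with maximum value of $[\![\#y\,\varphi(y\bar u^*)]\!]^G$ in time $O(n^{1+\varepsilon})$.*

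As in [4], graphs may carry vertex labels, and the hidden constant depends on $\mathcal C$, $\varphi$, and $\varepsilon$. We derive Theorem 1 from a statement about individual graphs.

**Theorem 2.** *There is an algorithm that receives a quantifier-free formula $\varphi(yx_1\ldots x_k)$, a number $t\ge2$, an $n$-vertex graph $G$ without $K_{t,t}$ as a subgraph, and an ordering $\pi$ of $G$. It finds a tuple $\bar u^*$ with maximum value of $[\![\#y\,\varphi(y\bar u^*)]\!]^G$ in time*

$$2^{O(k|\varphi|)}\,(2^kt)^{O(kt)}\cdot d^{\,2k(t+1)+1}\cdot n,\qquad\text{where } d=\mathrm{wcol}_{2k}(G,\pi).$$

Our proof of Theorem 2 uses no outside results. To obtain Theorem 1 we cite only the standard fact that good orderings of nowhere dense graphs can be computed (Proposition 3), which [4] uses as well.

Unless FPT = W[1], neither a forbidden biclique nor small weak coloring numbers suffice alone. Degenerate graphs exclude a biclique and are hard by [8]. Dominating set is hard on a class with subpolynomial weak coloring numbers [4].

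### 1.2 Techniques

The proof in [4] first rewrites $\varphi$ by inclusion–exclusion. It then runs a dynamic program over the game tree of the splitter game. The children of a node overlap, so it constructs cover systems and selects disjoint clusters using low treedepth colorings and LinEMSOL. We need none of these steps.

We keep a set $D_i$ of candidates for each variable $x_i$. A branching step guesses a vertex $v$ that is equal or adjacent to some $x_i$ and is not yet a common neighbor of $D_i$, and shrinks $D_i$ accordingly. As the graph has no $K_{t,t}$, fewer than $t$ candidates remain after $t$ such steps for the same variable. This bounds the depth of the recursion.

It remains to guess $v$ cheaply. Discard the common neighbors and look at the remaining neighborhoods of an optimal tuple. If they are connected, their smallest vertex is weakly reachable from every entry of the tuple. Each candidate then takes part in only $d$ guesses. If they are disconnected, the objective splits into two parts. Optimizing one part greedily yields a small set of vertices that contains a suitable $v$.

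The ingredients have predecessors. Separating a connected from a disconnected case is the usual locality method [7, 9], and it also underlies [4]. Grouping vertices by a common weakly reachable vertex is how neighborhood covers are built in [9]. Our greedy step is in the spirit of the implicit branching of Amini, Fomin, and Saurabh [1]. Common neighborhoods are used to bound algorithms for dominating set on biclique-free graphs in [14, 15, 6]. Our contribution is Lemma 8, which lets this measure of progress replace the splitter game.

## 2 Preliminaries

### 2.1 Graphs

Graphs are finite, simple, and undirected, and are given by adjacency lists. We write $G=(V,E)$, $n=|V|$, and $[k]=\{1,\ldots,k\}$. The open and closed neighborhoods of $u$ are $N(u)$ and $N[u]$. For a nonempty set $D\subseteq V$, let $C(D)=\bigcap_{u\in D}N(u)$ be its set of *common neighbors*. Note that $C(D)\cap D=\emptyset$.

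We put $\delta(y,u)=0$ if $y=u$, $\delta(y,u)=1$ if $yu\in E$, and $\delta(y,u)=2$ otherwise. For a tuple $\bar u=(u_i)_{i\in I}$ we write $\delta(y,\bar u)=(\delta(y,u_i))_{i\in I}$.

### 2.2 Sparse Graph Classes

A class $\mathcal C$ is *nowhere dense* [13] if for every $r$ there is an $s$ such that no graph in $\mathcal C$ has a subgraph obtained from $K_s$ by subdividing each edge at most $r$ times. The biclique $K_{s^2,s^2}$ contains the $1$-subdivision of $K_s$. Hence for every nowhere dense class there is a $t\geq2$ such that none of its graphs has $K_{t,t}$ as a subgraph.

### 2.3 Weak Coloring Numbers

Let $\pi$ be a linear ordering of $V$. The set $\mathrm{WReach}_r[G,\pi,u]$ consists of all $v$ for which there is a walk of length at most $r$ from $u$ to $v$ whose smallest vertex is $v$. It contains $u$. The *weak $r$-coloring number* $\mathrm{wcol}_r(G,\pi)$ is the maximum size of these sets [11].

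**Proposition 3** (Grohe, Kreutzer, Siebertz [9, Corollary 5.8]). *Let $\mathcal C$ be nowhere dense, $r\in\mathbf N$, and $\varepsilon>0$. For every sufficiently large $G\in\mathcal C$, an ordering $\pi$ with $\mathrm{wcol}_r(G,\pi)\le n^\varepsilon$ can be computed in time $O(n^{1+\varepsilon})$.*

Let $r\ge1$ and $d=\mathrm{wcol}_r(G,\pi)$. The smaller end of an edge is weakly reachable from the larger end, so $|E|\le(d-1)n$. All sets $\mathrm{WReach}_r[G,\pi,u]$ can be computed in time $O(d^2n)$. To do so, go through the vertices $v$ in increasing order, run a breadth-first search of depth $r$ from $v$, and then delete $v$. This search visits exactly the vertices from which $v$ is weakly reachable, so each vertex is visited at most $d$ times in total.

### 2.4 Logic

A quantifier-free formula is a Boolean combination of equalities, adjacency atoms, and unary label atoms. Its length is $|\varphi|$. For $\bar x=x_1\ldots x_k$ with $k\ge1$ and $\bar u\in V^k$, the value $[\![\#y\,\varphi(y\bar u)]\!]^G$ is the number of vertices $w$ with $G\models\varphi(w\bar u)$. Running times refer to a RAM with words of $O(\log n)$ bits.

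## 3 Exact Evaluation by Branching

Throughout this section we fix $G$, $\pi$, $k$, $t$, and $d$ as in Theorem 2. We abbreviate $W(u)=\mathrm{WReach}_{2k}[G,\pi,u]$, so $|W(u)|\le d$.

### 3.1 Replace Formulas with Tables

We first pass to a problem that is closed under restricting and removing variables.

**Definition 4.** An *instance* consists of an index set $I\subseteq[k]$, a nonempty *domain* $D_i\subseteq V$ for each $i\in I$, and a *table* $g_y\colon\{0,1,2\}^I\to\mathbf Z$ for each $y\in V$. A *solution* is a tuple $\bar u\in\prod_{i\in I}D_i$. Its *score* is

$$F(\bar u)=\sum_{y\in V}g_y\bigl(\delta(y,\bar u)\bigr).$$

A solution is *optimal* if its score is maximum.

**Lemma 5.** *Let $\varphi(y\bar x)$ be quantifier-free. In time $2^{O(k|\varphi|+k^2)}n$ one can construct $2^{O(k|\varphi|+k^2)}$ instances with $I=[k]$ and table entries in $\{-n,0,1\}$ that have the following property. A solution with the highest score among all these instances maximizes $[\![\#y\,\varphi(y\bar u)]\!]^G$.*

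*Proof.* A *type* $\tau$ prescribes, for each $i\in[k]$, a vector $\tau_i\in\{0,1,2\}^k$ and a subset of the labels occurring in $\varphi$. A tuple $\bar u$ *has type* $\tau$ if for every $i$ we have $\delta(u_i,\bar u)=\tau_i$ and, among the labels of $\varphi$, the vertex $u_i$ carries exactly the prescribed ones. Every tuple has exactly one type.

We construct one instance for each $\tau$, with all domains equal to $V$. Given $y\in V$ and $\sigma\in\{0,1,2\}^k$, evaluate $\varphi$ by reading the atoms within $\bar x$ from $\tau$, the atoms between $y$ and $x_i$ from $\sigma_i$, and the atoms on $y$ alone from $G$. Let $g_y(\sigma)\in\{0,1\}$ be the result, with one exception. We set $g_y(\sigma)=-n$ if there is an $i$ with $\sigma_i=0$ such that $\sigma\ne\tau_i$ or the labels of $y$ are not those prescribed for $i$.

For $\sigma=\delta(y,\bar u)$, the condition $\sigma_i=0$ means $y=u_i$. So if $\bar u$ has type $\tau$, the exception never applies, and the score equals $[\![\#y\,\varphi(y\bar u)]\!]^G\geq 0$. Otherwise the exception applies to some $y=u_i$, and the score is at most $-n+(n-1)<0$. ∎

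### 3.2 Supports

Fix an instance and write $C_i=C(D_i)$. The *support* of a candidate $u\in D_i$ is

$$S_i(u)=N[u]\setminus C_i .$$

It contains $u$. Define the *default* $\beta_i(y)$ to be $1$ if $y\in C_i$ and $2$ otherwise. Outside its support, every candidate agrees with the default:

$$\delta(y,u)=\beta_i(y)\qquad\text{for all } u\in D_i \text{ and } y\notin S_i(u). \tag{2}$$

For $A\subseteq I$, an *$A$-tuple* is a tuple $\bar a\in\prod_{i\in A}D_i$. Its support is $S(\bar a)=\bigcup_{i\in A}S_i(a_i)$. We score it by using the defaults for the missing variables:

$$F_A(\bar a)=\sum_{y\in V}g_y\bigl(\delta(y,\bar a),\,(\beta_i(y))_{i\in I\setminus A}\bigr).$$

Here each argument is placed in the coordinate given by its index. Thus $F_A$ is the score function of an instance with index set $A$, and $F_\emptyset$ is a constant.

**Lemma 6.** *Let $I=A\uplus B$. If an $A$-tuple $\bar a$ and a $B$-tuple $\bar b$ have disjoint supports, then*

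$$F(\bar a\bar b)+F_\emptyset=F_A(\bar a)+F_B(\bar b).$$

*Proof.* We compare the terms belonging to a vertex $y$. By symmetry assume $y\notin S(\bar b)$. By (2), the terms of $y$ in $F(\bar a\bar b)$ and in $F_A(\bar a)$ are equal. So are its terms in $F_\emptyset$ and in $F_B(\bar b)$. ∎

### 3.3 A Vertex to Branch On

**Definition 7.** For each nonempty proper subset $A$ of $I$, choose $A$-tuples $\bar a^1,\ldots,\bar a^{kd}$ one after another. The tuple $\bar a^j$ maximizes $F_A$ among the $A$-tuples that share no vertex with $\bar a^1,\ldots,\bar a^{j-1}$. If there is no such tuple, the sequence ends early. We call all chosen tuples *greedy*. Let $Z$ be the union of the sets $W(a)$ over all vertices $a$ of greedy tuples.

There are at most $2^kkd$ greedy tuples, so $|Z|\le2^kk^2d^2$. The following lemma is the heart of the proof.

**Lemma 8.** *If $I\ne\emptyset$, there are an optimal solution $\bar u$ and a vertex $v\in S(\bar u)$ such that $v\in W(u_i)\cup Z$ for every $i\in I$.*

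*Proof.* Let $\bar u$ be optimal. If $S(\bar u)$ meets $Z$ we are done, so assume

$$S(\bar u)\cap Z=\emptyset. \tag{3}$$

Let $H$ be the graph on $I$ in which distinct $i$ and $j$ are adjacent if $S_i(u_i)$ and $S_j(u_j)$ intersect.

*Case 1: $H$ is connected.* Let $v$ be the smallest vertex of $S(\bar u)$, say $v\in S_j(u_j)$, and let $i\in I$. There is a path from $i$ to $j$ in $H$ with at most $k-1$ edges. Each of its edges gives a walk of length at most two inside $S(\bar u)$ between the corresponding entries of $\bar u$. At most one further step leads from $u_j$ to $v$. We obtain a walk of length less than $2k$ from $u_i$ to $v$ inside $S(\bar u)$. Hence $v\in W(u_i)$.

*Case 2: $H$ is disconnected.* Then $I=A\uplus B$ with $A,B\neq\emptyset$, and $\bar u=\bar a\bar b$ with $S(\bar a)\cap S(\bar b)=\emptyset$. The vertices of greedy tuples lie in $Z$, and those of $\bar a$ lie in $S(\bar u)$. By (3), $\bar a$ was therefore available in every round of the greedy sequence for $A$. So this sequence has all $kd$ members, and each has $F_A$-value at least $F_A(\bar a)$. Its members are pairwise disjoint, whereas $\bigcup_{i\in B}W(u_i)$ has at most $(k-1)d$ vertices. Hence some member $\bar a'$ has no vertex in this union.

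We claim that $S(\bar a')\cap S(\bar b)=\emptyset$. Suppose that $y$ lies in both supports. Then $y\in N[a]\cap N[b]$ for a vertex $a$ of $\bar a'$ and a vertex $b$ of $\bar b$. The smallest vertex $z$ among $a,y,b$ lies in $W(a)\cap W(b)$. Since $a\notin W(b)$ by the choice of $\bar a'$, we have $z\in\{y,b\}\subseteq S(\bar u)$. But also $z\in W(a)\subseteq Z$, contradicting (3).

Applying Lemma 6 to $\bar a'\bar b$ and to $\bar a\bar b$ gives

$$F(\bar a'\bar b)-F(\bar a\bar b)=F_A(\bar a')-F_A(\bar a)\ge0.$$

Thus $\bar a'\bar b$ is optimal as well. Any vertex $v$ of $\bar a'$ lies both in the support of this solution and in $Z$. ∎

### 3.4 Branching Algorithm

Algorithm 1 tries all possibilities that Lemma 8 leaves open.

> **Algorithm 1.** *Input:* an instance. *Output:* an optimal solution.
>
> 1. If $I=\emptyset$, return the empty tuple.
> 2. If $|D_i|<t$ for some $i\in I$, fix one such $i$. For each $u\in D_i$, substitute $\delta(y,u)$ for coordinate $i$ in every table $g_y$, solve the resulting instance on $I\setminus\{i\}$ recursively, and extend the answer by $u_i=u$. Return the best solution found.
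> 3. Compute $Z$. Each greedy $A$-tuple is found by one recursive call with index set $A$ and score $F_A$, in which the vertices of the earlier tuples for $A$ are removed from the domains. The sequence for $A$ ends if a domain becomes empty.
> 4. For $v\in V$ and $i\in I$, let $D_i^v=\{u\in D_i : v\in W(u)\cup Z\}$. For each $v\in V$ and each $j\in I$ with $v\notin C_j$, make two recursive calls with unchanged tables. Both use the domains $D_i^v$ for $i\ne j$. The domain for $j$ is $D_j^v\cap\{v\}$ in the first call and $D_j^v\cap N(v)$ in the second. Skip calls with an empty domain. Return the best solution found.

**Lemma 9.** *Algorithm 1 returns an optimal solution. Calls with $I\neq\emptyset$ occur on at most $k(t+1)$ levels of the recursion.*

*Proof.* Define the *rank* of a nonempty set $D\subseteq V$ by

$$p(D)=\begin{cases}1&\text{if }|D|<t,\\ t+1-|C(D)|&\text{if }|D|\ge t.\end{cases}$$

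If $|D|\ge t$, then $|C(D)|\le t-1$ because $G$ contains no $K_{t,t}$, and so $p(D)\ge2$. Passing to a nonempty subset cannot remove common neighbors, and hence cannot increase the rank. The rank of an instance is $\sum_{i\in I}p(D_i)\le k(t+1)$.

Every recursive call has smaller rank than its parent. Domains never grow, and the calls in Steps 2 and 3 lose at least one index. In Step 4 we have $|D_j|\ge t$. The new domain for $j$ either has fewer than $t$ elements, or it is contained in $N(v)$ and has gained the common neighbor $v\notin C_j$. In both cases its rank is smaller than $p(D_j)$. This proves the bound on the number of levels.

Correctness follows by induction on the rank. Steps 1 and 2 are exhaustive, and Step 3 computes $Z$ as in Definition 7. For Step 4, take $\bar u$ and $v$ from Lemma 8. Then $u_i\in D_i^v$ for all $i$, and $v\in S_j(u_j)$ for some $j$. The latter means that $v\notin C_j$ and that $u_j=v$ or $u_j\in N(v)$. So $\bar u$ is a solution of one of the instances in Step 4. All solutions of these instances are solutions of the current instance with the same score. The best one is therefore optimal. ∎

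**Lemma 10.** *If the table entries have $O(\log n)$ bits, Algorithm 1 can be implemented in time $(2^kt)^{O(kt)}d^{\,2k(t+1)+1}n$.*

*Proof.* We compute the sets $W(u)$ once, as in Section 2.3. Define the *size* of an instance as

$$m=\sum_{i\in I}\ \sum_{u\in D_i}|N[u]|.$$

Initially $m\le k(n+2|E|)\le2kdn$.

Consider a call of size $m\geq1$. Step 2 makes fewer than $t$ calls and Step 3 at most $2^kkd$ calls, each of size at most $m$. In Step 4, a candidate $u\in D_i$ belongs to $D_i^v$ for at most $d+|Z|$ vertices $v$, and each $v$ causes at most $2k$ calls. Hence the sizes of all children of the call add up to at most $\lambda m$, where

$$\lambda=t+2^{k+2}k^3d^2\ \ge\ t+2^kkd+2k(d+|Z|).$$

Next we check that the call itself takes time $O(k3^k\lambda m)$. Each recursion level has its own arrays indexed by vertices. They are initialized once, and a call clears only the entries it has used.

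- A vertex $y$ that is neither a candidate nor adjacent to one contributes the same amount to every score. So a call needs the tables of at most $m$ vertices. Writing the tables for a child of size $m'$ takes time $O(k3^km')$.
- The sets $C_i$ are found in time $O(m)$ by counting occurrences in the adjacency lists of the candidates.
- The nonempty sets $D_i^v$ are built by inserting each $u\in D_i$ into the list of every $v\in W(u)\cup Z$. Only vertices $v$ that occur here are considered in Step 4. We obtain $D_j^v\cap N(v)$ by scanning the adjacency lists of the members of $D_j^v$.
- To compare returned solutions $\bar u$, we sum $g_y(\delta(y,\bar u))-g_y(2,\ldots,2)$ over $y\in\bigcup_iN[u_i]$. This is the score up to a common constant. It takes time $O(k\sum_i|N[u_i]|)$, which is $O(km)$ in Step 2 and $O(km')$ for a child of size $m'$ in Step 4.

Calls with $I=\emptyset$ take constant time and are charged to their parents. The calls on level $\ell=0,1,\ldots$ have total size at most $\lambda^\ell\cdot2kdn$. By Lemma 9, only levels $\ell<k(t+1)$ remain to be counted. The total time is thus $O(k^23^k\lambda^{k(t+1)}dn)$, which is within the claimed bound. ∎

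*Proof of Theorem 2.* Construct the instances of Lemma 5 and solve each with Algorithm 1. Compute the score of each answer in time $O(k(n+|E|))$ and return an answer with the highest score. Lemmas 5 and 9 give correctness, and Lemmas 5 and 10 give the running time. ∎

*Proof of Theorem 1.* Choose $t\geq2$ such that no graph in $\mathcal C$ contains $K_{t,t}$. Let $k=|\bar x|$ and $\varepsilon'=\varepsilon/(2k(t+1)+1)$. Graphs that are too small for Proposition 3 with $r=2k$ and $\varepsilon'$ are handled by brute force. For all others we compute, in time $O(n^{1+\varepsilon'})$, an ordering $\pi$ with $d=\mathrm{wcol}_{2k}(G,\pi)\le n^{\varepsilon'}$. Theorem 2 then finds an optimal tuple in time $O(d^{\,2k(t+1)+1}n)=O(n^{1+\varepsilon})$. ∎
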